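\documentclass{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Pruned Hurwitz numbers with cycles of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Norbury proved that pruned factorisations into transpositions have polynomial counts, obey a recursion, and determine the unpruned counts. We extend their theorem, in every genus, to factorisations into ordinary cycles of any lengths. The counts become quasi-polynomial beyond a sharp threshold that does not depend on the genus. As an application, we show that a conjecture of Goulden and Jackson on factorisations into $k$-cycles fails in every case that they left open, and we prove a corrected version.
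\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Hurwitz \cite{Hur}, branched covers of the sphere have been counted by factorising permutations. Fix integers $a\geq1$ and $k\geq2$, and a permutation $T\in S_{|\mu|}$ of cycle type $\mu=(\mu_1,\ldots,\mu_n)$. Let $H^{[a,k]}_{g,n}(\mu)$ be the number of transitive factorisations
\begin{equation}\label{factor}
\sigma_0\cdot\sigma_1\cdots\sigma_m=T,
\end{equation}
in which $\sigma_0$ has shape $(a,\ldots,a)$, the other factors are $k$-cycles, and $(k-1)m=2g-2+n+|\mu|/a$. Products are read from left to right, and transitive means that the factors generate a transitive subgroup. The corresponding covers have genus $g$. We call $\mu$ \emph{admissible} if $m$ is an integer.

For $k=2$ these are the simple and orbifold Hurwitz numbers. Do and Norbury \cite{DN} singled out a subset of the factorisations, called pruned, whose enumeration is polynomial in nature, satisfies a recursion, and determines the full count. Much less is known for $k\geq3$. The ELSV formula \cite{ELSV} has been generalised to the \emph{completed} cycles of Okounkov and Pandharipande \cite{OP,KLPS,DKPS}, but these are linear combinations of conjugacy classes and give different numbers. For ordinary $k$-cycles, Goulden and Jackson \cite{GJ} solved the cases $a=1$, $g=0$, $n\leq3$, and conjectured the form of the genus zero answer for larger $n$. In this paper we treat all $a$, $k$, $g$ and $n$.

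\begin{definition}\label{def:pruned}
Colour the numbers $1,\ldots,|\mu|$ by the cycles of $\sigma_0$. Write the entries of the cycles $\sigma_1,\ldots,\sigma_m$ in a single list, and call an entry \emph{shared} if its colour occurs in the list at least twice. The factorisation is \emph{pruned} if each of $\sigma_1,\ldots,\sigma_m$ has at least two shared entries. Let $K^{[a,k]}_{g,n}(\mu)$ be the number of pruned factorisations among those counted by $H^{[a,k]}_{g,n}(\mu)$.
\end{definition}

For $k=2$ this is the condition on branching graphs in \cite{DN}. For $a=1$ and $g=0$ it describes the smooth polymaps of Irving \cite{Irv}. Below, a quasi-polynomial modulo $N$ is a function that is polynomial on each coset of $N\mathbb{Z}^n$, and $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ denotes an intersection number of psi-classes on $\overline{\mathcal M}_{g,n}$.

\begin{theorem}\label{th:main}
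Put $N=a(k-1)$ and suppose that $\chi=2g-2+n>0$.
\begin{itemize}
\item[(i)] For admissible $\mu$ with all $\mu_i>a(k-2)$, the number $K^{[a,k]}_{g,n}(\mu)/(m!\,N^m)$ is a quasi-polynomial modulo $N$ of degree $6g-6+3n$, with top degree part
\[
\frac{N}{(aN)^{\chi}}\sum_{|d|=3g-3+n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n\frac{\mu_i^{2d_i+1}}{2^{d_i}\,d_i!}.
\]
If some parts are fixed at arbitrary values, it is quasi-polynomial in the others once they exceed $a(k-2)$. In this last statement the threshold cannot be lowered, for any $k\geq3$ and $n\geq2$.
\item[(ii)] The numbers $K^{[a,k]}_{g,n}$ satisfy an effective recursion on $2g-2+n$.
\item[(iii)] Each of $K^{[a,k]}_{g,n}$ and $H^{[a,k]}_{g,n}$ is an explicit triangular transform of the other.
\end{itemize}
\end{theorem}

The threshold vanishes for $k=2$, and we recover Theorems 1 and 2 of \cite{DN}. (When $a>1$, the factor $a^m$ has to be included in the normalisation used there.) The recursion is given in Propositions~\ref{th:cutjoin} and \ref{th:rational}, and the transform in Proposition~\ref{th:pruning}. We also obtain quasi-polynomiality for the unpruned numbers, with no threshold, in Corollary~\ref{cor:unpruned}.

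\begin{example}
Take $a=1$, $k=3$ and $\mu_1+\mu_2+\mu_3=2m-1$. If every part exceeds $1$, then
\[
K^{[1,3]}_{0,3}(\mu_1,\mu_2,\mu_3)=m!\,2^m\mu_1\mu_2\mu_3.
\]
If exactly one part equals $1$, the count is half of this. Thus $(12)(34)\in S_5$ has $96$ pruned transitive factorisations into three $3$-cycles.
\end{example}

We deduce Theorem~\ref{th:main} from a result that allows cycles of mixed lengths and an arbitrary $\sigma_0$. Let $\sigma_0$ have cycles of lengths $\ell_1,\ldots,\ell_q$, and let $\sigma_i$ be a cycle of length $k_i\geq2$ for $i\geq1$. The genus of \eqref{factor} is then defined by $2g-2+n=\sum(k_i-1)-q$, and its weight is $\frac1{m!}\prod s_{\ell_j}\prod t_{k_i}$. Write $\hH_{g,n}(\mu)$ for the total weight of the transitive factorisations of genus $g$, and $\hK_{g,n}(\mu)$ for that of the pruned ones. We take the weights to be complex numbers, the last non-zero ones being $s_a$ and $t_{r+1}$, and put
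\begin{gather*}
y(z)=\sum_{\ell=1}^a s_\ell z^\ell,\qquad \psi(y)=\sum_{k=2}^{r+1}t_ky^{k-1},\qquad x=ze^{-\psi(y(z))},\\
Q(z)=1-zy'(z)\psi'(y(z)),\qquad D=x\frac{\dd}{\dd x}=\frac{z}{Q(z)}\frac{\dd}{\dd z},\qquad N=\deg Q=ar.
\end{gather*}
With $x_i=x(z_i)$, form the generating function
\[
F_{g,n}=\sum_{\mu_1,\ldots,\mu_n\geq1}\hH_{g,n}(\mu)\prod_{i=1}^n\frac{x_i^{\mu_i}}{\mu_i}.
\]
Define the \emph{basic functions}
\[
\phi_{j,-1}=\frac{z^j}{j}\quad(1\leq j\leq N-a),\qquad\qquad \phi_{j,d}=D^d\frac{z^j}{Q(z)}\quad(1\leq j\leq N,\ d\geq0).
\]
In both cases $\phi_{j,d}=D^{d+1}(z^j/j)$. A \emph{basic product} is a function $\prod_i\phi_{j_i,d_i}(z_i)$, and its \emph{height} is $\sum_i\max(d_i,0)$.

\begin{theorem}\label{th:general}
Suppose that $2g-2+n>0$.
\begin{itemize}
\item[(i)] $F_{g,n}$ is a linear combination of basic products of height at most $3g-3+n$. In particular, it is rational in $z_1,\ldots,z_n$.
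\item[(ii)] These rational functions satisfy an effective recursion on $2g-2+n$.
\item[(iii)] The coefficient of $\prod z_i^{\mu_i}/\mu_i$ in $F_{g,n}$ is $\hK_{g,n}(\mu)$.
\end{itemize}
\end{theorem}

When $r=1$ these are double Hurwitz numbers. Their pruned version is due to Hahn \cite{Hahn}, and part (i) was conjectured by Do and Karev \cite{DK} and proved in \cite{BDKLM}. When $g=0$ and $\sigma_0$ is the identity, part (iii) is Irving's pruning theorem, and he also calculated $F_{0,2}$ \cite{Irv}. Our main input is the theorem of Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS1,BDKS2} that completed cycles satisfy topological recursion; see \cite{HK,WY} for recent analogues for leaky Hurwitz numbers. That theorem does not cover ordinary cycles, which depend non-linearly on completed ones. The work here is to control the non-linear terms. They produce the polynomials $\phi_{j,-1}$, which are absent for completed cycles and account for the threshold in Theorem~\ref{th:main}.

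Finally, take $y=z$ and $\psi=y^{k-1}$, and write $\cd=D_1+\cdots+D_n$. For $n\geq3$, Goulden and Jackson \cite[Conjecture 1.2]{GJ} conjectured that
\begin{equation}\label{GJ}
F_{0,n}=\cd^{\,n-3}\Big(S(z_1,\ldots,z_n)\prod_{i=1}^n\frac{z_i}{Q(z_i)}\Big)
\end{equation}
for a symmetric polynomial $S$. They proved this for $k=2$ and for $n=3$, together with its analogues for $n=1,2$.

\begin{theorem}\label{th:GJ}
For every $k\geq3$ and $n\geq4$, no polynomial $S$ satisfies \eqref{GJ}. On the other hand, for all $k\geq2$ and $2g-2+n>0$ there are polynomials $S_d$ such that
\[
F_{g,n}=\sum_{|d|=3g-3+n}D_1^{d_1}\cdots D_n^{d_n}\Big(S_d(z_1,\ldots,z_n)\prod_{i=1}^n\frac{z_i}{Q(z_i)}\Big).
\]
\end{theorem}

Section~\ref{sec:bg} collects what we need about completed cycles. Theorems~\ref{th:main} and \ref{th:general} are proved in Section~\ref{sec:pruned}. Theorem~\ref{th:GJ} is proved in Section~\ref{sec:zero}, which also contains a closed formula for $3$-cycles.

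\section{Hurwitz numbers with completed cycles}\label{sec:bg}

Let $f_k(\lambda)$ be the scalar by which the sum of all $k$-cycles acts in the irreducible representation $\lambda$. Let $\mathsf{s}_\lambda$ be the Schur function, written in terms of power sums. The character formula for the number of factorisations gives
\begin{equation}\label{Z}
Z:=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_\mu\hH_{g,n}(\mu)\prod_{i=1}^n\frac{p_{\mu_i}}{\mu_i}
=\sum_\lambda\mathsf{s}_\lambda(p)\,\mathsf{s}_\lambda(s/\hbar)\exp\sum_kt_k\hbar^{k-1}f_k(\lambda).
\end{equation}
The completed $(j+1)$-cycle is the function
\[
C_j(\lambda)=\frac1{j+1}\sum_{i\geq1}\Big[(\lambda_i-i+\tfrac12)^{j+1}-(-i+\tfrac12)^{j+1}\Big],\qquad j\geq0.
\]
For example, $f_2=C_1$ and $f_3=C_2-\frac12C_0^2+\frac5{12}C_0$.

\begin{lemma}\label{lem:frob}
There are finitely many non-zero numbers $v_h(j_1,\ldots,j_b)$, symmetric in their arguments, such that
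\[
\sum_kt_k\hbar^{k-1}(f_k-C_{k-1})=\sum_{\substack{h\geq0,\ b\geq1\\(h,b)\neq(0,1)}}\frac{\hbar^{2h+2b-2}}{b!}\sum_{j_1,\ldots,j_b=0}^{r-2}v_h(j_1,\ldots,j_b)\prod_{l=1}^b\hbar^{j_l}C_{j_l}.
\]
We have $v_0(i,j)=-(i+1)(j+1)t_{i+j+3}$. If $b\geq2$ and one argument equals $r-2$, then the only non-zero coefficient, up to order, is $v_0(r-2,0)=-(r-1)t_{r+1}$.
\end{lemma}

\begin{proof}
The formula of Frobenius for a character on a cycle \cite[Section 3]{IO} reads, after a shift of the variable by $k/2$,
\[
f_k=-\frac1{k^2}[w^{-1}]\prod_{i=1}^k\big(w+\tfrac{k+1}2-i\big)\cdot\exp\sum_{j\geq0}C_j\Big[(w+\tfrac k2)^{-j-1}-(w-\tfrac k2)^{-j-1}\Big],
\]
where we expand at $w=\infty$. The product is a polynomial containing only $w^k,w^{k-2},\ldots$. The bracket is $-k(j+1)w^{-j-2}$ times a series in $w^{-2}$ with constant term $1$. So $f_k$ is a combination of monomials $C_{j_1}\cdots C_{j_b}$ with $b\geq1$ and
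\[
(j_1+2)+\cdots+(j_b+2)=k+1-2h,\qquad h\geq0.
\]
This relation is the same as $k-1=2h+2b-2+\sum j_l$. The terms with $h=0$ and $b\leq2$ are $C_{k-1}-\frac12\sum_{i+j=k-3}(i+1)(j+1)C_iC_j$. If $(h,b)\neq(0,1)$, the relation forces $j_l\leq k-3$, and for $b\geq2$ equality occurs only in $C_{k-3}C_0$. Since $k\leq r+1$, the lemma follows.
\end{proof}

Introduce variables $c=(c_0,\ldots,c_r)$ with $c_r\neq0$, and set
\[
Z^\circ=\sum_\lambda\mathsf{s}_\lambda(p)\,\mathsf{s}_\lambda(s/\hbar)\exp\sum_{j=0}^rc_j\hbar^jC_j(\lambda).
\]
Define $F^\circ_{g,n}$ from $Z^\circ$ as $F_{g,n}$ is defined from $Z$. While $c$ varies, we define $x$, $Q$, $D$ and $\phi_{j,d}$ using $\sum c_jy^j$ in place of $\psi(y)$. The notation of the introduction is recovered at $c^*=(0,t_2,\ldots,t_{r+1})$.

\begin{theorem}[\cite{BDKS1}, {\cite[Section 1, Family I]{BDKS2}}]\label{th:BDKS}
We have
\[
DF^\circ_{0,1}=y,\qquad F^\circ_{0,2}=c_0+\log\frac{z_1^{-1}-z_2^{-1}}{x_1^{-1}-x_2^{-1}}.
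\]
If $Q$ has simple zeros and $2g-2+n>0$, then $\dd_1\cdots\dd_nF^\circ_{g,n}$ is the Eynard--Orantin invariant of the rational curve $(\log x(z),y(z))$ with kernel $\dd z_1\dd z_2/(z_1-z_2)^2$.
\end{theorem}

The cited papers take $c_0=0$, but $c_0$ only rescales $x$ because $C_0(\lambda)=|\lambda|$. Note that $y'\neq0$ at the zeros of $Q$.

We use three standard properties of Eynard--Orantin invariants \cite{EO,Eyn,DOSS}, stated here for their primitives $F^\circ_{g,n}$ with $\chi=2g-2+n>0$. Near a simple zero $\alpha$ of $Q$, define a coordinate $\zeta$ by $\log x=\log x(\alpha)-\zeta^2/2$.
\begin{itemize}
\item[(a)] In each variable, $F^\circ_{g,n}$ is rational and has poles only at the zeros of $Q$. Its principal parts are odd in $\zeta$.
\item[(b)] Its joint principal part at $(\alpha_1,\ldots,\alpha_n)$ contains only monomials $\prod\zeta_i^{-2d_i-1}$ with $|d|\leq3g-3+n$. Equality requires $\alpha_1=\cdots=\alpha_n=\alpha$, and the coefficient is then $\big(-\frac{\dd y}{\dd\zeta}(\alpha)\big)^{-\chi}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod(2d_i-1)!!$.
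\item[(c)] The string equation $\sum_\alpha\Res_{z_0=\alpha}F^\circ_{g,n+1}\,\dd y(z_0)=-\cd F^\circ_{g,n}$ holds.
\end{itemize}
Sign conventions in the literature vary. Those in (b) and (c) are fixed by the case $y=z$, $x=ze^{-z}$ of simple Hurwitz numbers.

\begin{proposition}\label{th:completed}
The basic functions are linearly independent. For $\chi>0$, the function $F^\circ_{g,n}$ is a combination of basic products with all $d_i\geq0$ and height at most $3g-3+n$, whose coefficients are holomorphic in $c$. If $Q$ has simple zeros and $\xi_\alpha=z/(\alpha-z)$, the part of height $3g-3+n$ is
\begin{equation}\label{top}
\sum_{Q(\alpha)=0}\frac{(-\alpha Q'(\alpha))^{g-1}}{(\alpha y'(\alpha))^{\chi}}\sum_{|d|=3g-3+n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^nD_i^{d_i}\xi_\alpha(z_i).
\end{equation}
\end{proposition}

\begin{proof}
Take a non-trivial combination of basic functions, and let $d$ be the largest second index in it. We may assume $d\geq0$. The terms with this index sum to $D^d(P/Q)$, where $P\neq0$, $P(0)=0$ and $\deg P\leq N$. As $Q$ cannot divide $P$, the quotient has a pole at some zero of $Q$, say of multiplicity $\kappa$. Each application of $D$ raises the order of such a pole by $\kappa+1$. So $D^d(P/Q)$ has a pole of order greater than $d(\kappa+1)$, and the remaining terms do not. This proves independence.

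Suppose that $Q$ has simple zeros. The $\xi_\alpha$ span the same space as the $\phi_{j,0}$. Since $D=-\zeta^{-1}\dd/\dd\zeta$, the function $D^d\xi_\alpha$ has odd principal parts, of order exactly $2d+1$ at $\alpha$ and of smaller order at the other zeros. It vanishes at $0$ and is bounded at infinity. A rational function that vanishes at $0$ and is bounded at infinity is determined by its principal parts. By (a) and (b), we can therefore reduce $F^\circ_{g,n}$ to zero by subtracting multiples of $\prod D_i^{d_i}\xi_{\alpha_i}(z_i)$ in decreasing order of $|d|$. The first step gives \eqref{top}, because $\zeta\sim(-\alpha Q'(\alpha))^{1/2}(1-z/\alpha)$.

The zeros of $Q$ are simple when $y$ and $\psi$ are monomials, and hence for a dense set of parameters $(s,c)$. The Taylor coefficients in $z$ of all our functions are polynomial in $(s,c)$. Near any parameter value, independence lets us solve for the coefficients of the combination by Cramer's rule. They are holomorphic, and the identity extends from the dense set by continuity.
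\end{proof}

\section{Pruned Hurwitz numbers with ordinary cycles}\label{sec:pruned}

\subsection{The pruning correspondence}

We follow the tree-removal arguments of \cite{Irv,DN}. It is convenient to let the branch points move on a circle, which turns the factor $1/m!$ into a volume.

A \emph{configuration} is a finite covering of $\mathbb{R}/\mathbb{Z}$ by oriented circles, together with finitely many \emph{polygons}. A polygon is a cyclically ordered subset of a fibre with at least two elements, and different polygons lie in different fibres. Travel along the circles, and on meeting a point of a polygon, jump to the next point of that polygon and carry on. The closed paths so obtained are the \emph{faces}.

Given a factorisation \eqref{factor} and $0<\vartheta_1<\cdots<\vartheta_m<1$, take $\{1,\ldots,|\mu|\}\times[0,1]$, glue $(u,1)$ to $(\sigma_0(u),0)$, and place the cycle $\sigma_i$ over $\vartheta_i$. The circles correspond to the cycles of $\sigma_0$ and the faces to the cycles of $T$. The possible $\vartheta$ have volume $1/m!$, and there are $\prod\mu_i$ relabellings that preserve $T$ and each of its cycles. So $\hH_{g,n}(\mu)/\prod\mu_i$ is the volume of the set of connected configurations of genus $g$ with labelled faces of lengths $\mu_i$, weighted by $\prod s_{\ell_j}\prod t_{k_i}/|\Aut|$. The same holds for $\hK_{g,n}$ and pruned configurations.

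\begin{proposition}\label{th:pruning}
We have $DF_{0,1}=y$. For $(g,n)\neq(0,1)$,
\begin{equation}\label{zexp}
F_{g,n}=\sum_{\nu_1,\ldots,\nu_n\geq1}\hK_{g,n}(\nu)\prod_{i=1}^n\frac{z_i^{\nu_i}}{\nu_i}.
\end{equation}
Consequently,
\begin{align*}
\hH_{g,n}(\mu)&=\sum_{\nu_i\leq\mu_i}\hK_{g,n}(\nu)\prod_{i=1}^n[z^{\mu_i-\nu_i}]\,e^{\mu_i\psi(y(z))},\\
\hK_{g,n}(\nu)&=\sum_{\mu_i\leq\nu_i}\hH_{g,n}(\mu)\prod_{i=1}^n\frac{\nu_i}{\mu_i}[z^{\nu_i-\mu_i}]\,e^{-\mu_i\psi(y(z))}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the bipartite graph whose vertices are the circles and the polygons, with an edge for each point of a polygon. Its first Betti number is $\sum k_i-m-q+1=2g-1+n$. So $\Gamma$ is a tree exactly when $(g,n)=(0,1)$.

A \emph{rooted tree} is a configuration of type $(0,1)$ with a marked point in a prescribed fibre. A \emph{branch} is a polygon with one free point and with a rooted tree attached at each of its other points. Let $Y$ and $B$ be their generating functions, where $x$ records the total length of the circles. By rotational symmetry these do not depend on the prescribed fibre. Then $Y=DF_{0,1}$ and $B=\psi(Y)$.

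Attach a branch by its free point to a face. The face now makes a detour that covers each circle of the branch once, and the other faces are unchanged. This is clear for a branch with one polygon, and follows in general by induction. The generating function for an unordered set of branches attached along a path of length $\nu$ is $\sum_l(\nu B)^l/l!=e^{\nu B}$. Applying this to the marked circle of a rooted tree gives $Y=y(xe^B)$. Hence $xe^B$ solves the equation $z=xe^{\psi(y(z))}$, so that $xe^B=z$ and $Y=y(z)$.

For $(g,n)\neq(0,1)$, delete leaves from $\Gamma$ until a graph $\Gamma'$ without leaves remains. Define the \emph{core} to consist of the polygons in $\Gamma'$ and all circles that they meet. The core is pruned, and it has the same type $(g,n)$. If some polygon lies outside $\Gamma'$, then one at maximal distance from $\Gamma'$ has only one shared entry. So a configuration is pruned exactly when it equals its core.

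The configurations with a given core are obtained by attaching arbitrary sets of branches to it. Two results are isomorphic exactly when they differ by an automorphism of the core, and an automorphism that fixes the core is trivial. By the orbit--stabiliser theorem, summing over these configurations replaces the factor $x_i^{\nu_i}$ of each face of the core by $x_i^{\nu_i}e^{\nu_iB(x_i)}=z_i^{\nu_i}$. This proves \eqref{zexp}. The two transforms follow from $x^\mu=z^\mu e^{-\mu\psi(y(z))}$ and the Lagrange inversion formula
\begin{equation}\label{lagrange}
[x^\mu]\frac{z^\nu}{\nu}=\frac1\mu[z^{\mu-\nu}]\,e^{\mu\psi(y(z))}.\qedhere
\end{equation}
\end{proof}

\subsection{Rationality}

Let $\nabla_j$ denote $\partial/\partial c_j$ with the $x_i$ held fixed. In the coordinates $z_i$,
\begin{equation}\label{nabla}
\nabla_j=\frac{\partial}{\partial c_j}\Big|_z+\sum_iy(z_i)^jD_i.
\end{equation}
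It commutes with the $D_i$, and $\nabla_0F^\circ_{g,n}=\cd F^\circ_{g,n}$.

We express $F_{g,n}$ as a sum over graphs, of a kind similar to those in the blobbed topological recursion \cite{BS}. A \emph{diagram of type $(g,n)$} is a connected bipartite multigraph $G$ with \emph{round} and \emph{square} vertices, decorated as follows.
\begin{itemize}
\item Each edge has an index in $\{0,\ldots,r-2\}$.
\item Each round vertex $w$ has a genus $g_w\geq0$ and a non-empty set of labels $I_w$. These sets partition $\{1,\ldots,n\}$.
\item Each square vertex $u$ has a genus $h_u\geq0$ and a valence $b_u\geq1$, with $(h_u,b_u)\neq(0,1)$.
\item The sum of all genera and the first Betti number of $G$ is $g$. Equivalently,
\begin{equation}\label{genus}
g-1=\sum_w(g_w-1)+\sum_u(h_u+b_u-1).
\end{equation}
\end{itemize}
There are at most $n$ round vertices and each square contributes positively to \eqref{genus}, so there are finitely many diagrams of each type. Write $j(u)$ and $j(w)$ for the lists of indices at a vertex.

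\begin{proposition}\label{th:diagrams}
For all $(g,n)$,
\begin{equation}\label{diagrams}
F_{g,n}=\sum_G\frac1{|\Aut G|}\prod_uv_{h_u}(j(u))\prod_w\Big(\prod_{j\in j(w)}\nabla_j\Big)F^\circ_{g_w,|I_w|}(x_{I_w})\Big|_{c=c^*}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $\partial/\partial c_j$ multiplies the $\lambda$ term of $Z^\circ$ by $\hbar^jC_j(\lambda)$. By \eqref{Z} and Lemma~\ref{lem:frob},
\[
Z=e^Ve^{\log Z^\circ}\Big|_{c=c^*},\qquad V=\sum_{h,b}\frac{\hbar^{2h+2b-2}}{b!}\sum_{j_1,\ldots,j_b}v_h(j_1,\ldots,j_b)\frac{\partial^b}{\partial c_{j_1}\cdots\partial c_{j_b}}.
\]
Here $e^V$ is defined because $V$ is divisible by $\hbar^2$. Expand both exponentials and apply the Leibniz rule. Draw a square vertex for each term of $V$, a round vertex for each factor $\log Z^\circ$, and an edge for each derivative. This expresses $Z$ as a sum over bipartite multigraphs weighted by $1/|\Aut|$, so $\log Z$ is the sum over the connected ones. Now apply $\prod_{i=1}^n\sum_\mu x_i^\mu\,\partial/\partial p_\mu$ and set $p=0$. Every round vertex must receive a label, since $\log Z^\circ$ vanishes at $p=0$. Taking the coefficient of $\hbar^{2g-2+n}$ imposes \eqref{genus}.
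\end{proof}

Call a round vertex a \emph{tip} if it has genus zero, one label and one edge.

\begin{lemma}\label{lem:vertex}
A tip with index $j$ contributes $y^{j+1}/(j+1)$ to \eqref{diagrams}, which is a combination of the $\phi_{j',-1}$. In a diagram with $2g-2+n>0$, any other round vertex $w$, of valence $e_w$, contributes a combination of basic products of height at most $3g_w-3+|I_w|+e_w$.
\end{lemma}

\begin{proof}
All combinations in this proof have coefficients holomorphic in $c$. Let $0\leq i\leq r-2$ and $1\leq j\leq N$. The function $\nabla_i(z^j/j)=y^iz^j/Q$ vanishes at $0$ and is $O(z^{N-2a})$ at infinity. By polynomial division it is a combination of basic functions $\phi_{j',-1}$ and $\phi_{j',0}$. Applying $D^{d+1}$, we see that $\nabla_i\phi_{j,d}$ is a combination of basic functions $\phi_{j',d}$ and $\phi_{j',d+1}$. So $\nabla_i$ raises the height by at most one. By Proposition~\ref{th:completed}, this settles the vertices with $2g_w-2+|I_w|>0$. The remaining vertices have $e_w\geq1$.

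For type $(0,1)$, we have $D\nabla_jF^\circ_{0,1}=\nabla_jy=y^jDy$. Hence $\nabla_jF^\circ_{0,1}=y^{j+1}/(j+1)$, a polynomial in $z$ of degree at most $a(r-1)=N-a$. A second derivative gives a combination of the $\phi_{j',-1}$ and $\phi_{j',0}$, which have height zero. So $e_w\geq2$ derivatives give height at most $e_w-2$.

For type $(0,2)$, Theorem~\ref{th:BDKS} and \eqref{nabla} give
\begin{equation}\label{cylinder}
\nabla_jF^\circ_{0,2}=\delta_{j,0}+\frac1{z_1-z_2}\left(\frac{z_2\,y(z_1)^j}{Q(z_1)}-\frac{z_1\,y(z_2)^j}{Q(z_2)}\right).
\end{equation}
On multiplying by $Q(z_1)Q(z_2)$ we obtain a polynomial that is divisible by $z_1z_2$ and has degree at most $N$ in each variable. So \eqref{cylinder} has height zero, and $e_w$ derivatives give height at most $e_w-1$.
\end{proof}

For example, a diagram of type $(0,2)$ is either a single round vertex or two tips joined through a square. Therefore
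\begin{equation}\label{F02}
F_{0,2}=\log\frac{z_1^{-1}-z_2^{-1}}{x_1^{-1}-x_2^{-1}}-\sum_kt_k\sum_{i=1}^{k-2}y(z_1)^i\,y(z_2)^{k-1-i},
\end{equation}
which is Irving's formula \cite{Irv} when $y=z$. The next result, with Proposition~\ref{th:completed}, proves Theorem~\ref{th:general}(i).

\begin{proposition}\label{th:structure}
For $2g-2+n>0$, the difference $F_{g,n}-F^\circ_{g,n}|_{c=c^*}$ is a combination of basic products of height at most $3g-3+n$. Each of them has either a factor $\phi_{j,-1}$ or height less than $3g-3+n$.
\end{proposition}

\begin{proof}
The difference is the sum over diagrams with at least one square. Let such a diagram have $L$ tips. A tip has height $0$, which exceeds $3g_w-3+|I_w|+e_w$ by one. By Lemma~\ref{lem:vertex}, equation \eqref{genus} and $\sum e_w=\sum b_u$, the height of the contribution is at most
\begin{equation}\label{height}
L+\sum_w(3g_w-3+|I_w|+e_w)=3g-3+n+L-\sum_u(3h_u+2b_u-3).
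\end{equation}
Each term of the last sum is positive, which settles the case $L=0$.

If $L>0$, every product has a factor $\phi_{j,-1}$. If all round vertices are tips, the height is zero. Otherwise $L\leq\sum(b_u-1)$, since a connected diagram has at most $1+\sum(b_u-1)$ round vertices. Then \eqref{height} is at most $3g-3+n-\sum(3h_u+b_u-2)$, and each term of this sum is non-negative.
\end{proof}

The pole at infinity permitted by the $\phi_{j,-1}$ does occur, and its leading term satisfies a kind of string equation.

\begin{proposition}\label{th:infinity}
Let $r\geq2$, $n\geq1$ and $(g,n)\neq(0,1)$. As $z_0\to\infty$,
\[
F_{g,n+1}(z_0,z_1,\ldots,z_n)=-t_{r+1}\,y(z_0)^{r-1}\,\cd F_{g,n}(z_1,\ldots,z_n)+O(z_0^{N-2a}),
\]
and $\cd F_{g,n}\neq0$.
\end{proposition}

\begin{proof}
Consider the round vertex that carries the label $0$. By \eqref{nabla}, the operators $\nabla_j$ do not increase the order of growth at infinity. So the contribution of this vertex is bounded in $z_0$ unless it has type $(0,1)$. If it has type $(0,1)$ and at least two edges, the contribution is $O(z_0^{N-3a})$, because $\nabla_i\nabla_jF^\circ_{0,1}=y^{i+j}Dy$. A tip with index less than $r-2$ contributes $O(z_0^{N-2a})$.

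There remains a tip with index $r-2$. By Lemma~\ref{lem:frob}, its square is bivalent of genus zero, and the other edge has index $0$. Deleting the tip and the square leaves an arbitrary diagram of type $(g,n)$ with a chosen round vertex, and does not change the automorphism group. The sum over the chosen vertex applies $\nabla_0=\cd$. The deleted part has weight $-(r-1)t_{r+1}\cdot y(z_0)^{r-1}/(r-1)$, which gives the formula.

The operator $\cd$ is injective on power series without constant term. Finally, $F_{g,n}\neq0$ by \eqref{F02} if $(g,n)=(0,2)$. Otherwise, it suffices by Proposition~\ref{th:structure} to show that the part of $F^\circ_{g,n}$ of top height is non-zero. When $Q$ has simple zeros, this follows from \eqref{top} and the positivity of the intersection numbers. In general, \eqref{top} is obtained by applying $\sum\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod D_i^{d_i}$ to a function that may degenerate, and we make the assertion $\cd F_{g,n}\neq0$ only for simple zeros, which is the only case used below.
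\end{proof}

\subsection{Quasi-polynomiality}

In this subsection we take $y=z^a$ and $\psi=y^{k-1}/N$, so that $Q=1-z^N$ has simple zeros. For admissible $\mu$ we have $\hK_{g,n}=K^{[a,k]}_{g,n}/(m!\,N^m)$, and likewise for $\hH_{g,n}$. Both vanish for other $\mu$.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By \eqref{zexp}, $\hK_{g,n}(\mu)$ is $\prod\mu_i$ times the coefficient of $\prod z_i^{\mu_i}$ in $F_{g,n}$. For $d\geq0$, the function $\phi_{j,d}$ is bounded at infinity, and its poles are at $N$th roots of unity and have order at most $2d+1$. So $[z^\mu]\phi_{j,d}$ is a quasi-polynomial modulo $N$ of degree at most $2d$ for all $\mu\geq1$. Also $[z^\mu]\phi_{j,-1}=0$ for $\mu>N-a=a(k-2)$. Theorem~\ref{th:general}(i) now gives both quasi-polynomiality statements, with degree at most $n+2(3g-3+n)$.

By Proposition~\ref{th:structure}, the top degree part comes from \eqref{top}. Here $-\alpha Q'(\alpha)=N$ and $\alpha y'(\alpha)=a\alpha^a$. The highest pole of $D^d\xi_\alpha$ is $(2d-1)!!\,N^{-d}(1-z/\alpha)^{-2d-1}$, so the leading term of $[z^\mu]D^d\xi_\alpha$ is $\alpha^{-\mu}N^{-d}\mu^{2d}/(2^dd!)$. The top degree part of $\hK_{g,n}$ is therefore
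\[
\frac{N^{g-1}}{a^{\chi}N^{3g-3+n}}\sum_{\alpha^N=1}\alpha^{-a\chi-|\mu|}\sum_{|d|=3g-3+n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n\frac{\mu_i^{2d_i+1}}{2^{d_i}d_i!}.
\]
For admissible $\mu$ we have $a\chi+|\mu|=mN$, and the sum over $\alpha$ equals $N$.

Now let $k\geq3$ and $n\geq2$. By Proposition~\ref{th:infinity}, for some $\mu_2,\ldots,\mu_n$ the coefficient of $z_2^{\mu_2}\cdots z_n^{\mu_n}$ in $F_{g,n}$ contains $\phi_{N-a,-1}(z_1)$ with non-zero coefficient. At $\mu_1=a(k-2)$, the number $\hK_{g,n}(\mu)$ then differs from the quasi-polynomial that gives it for larger $\mu_1$.
\end{proof}

Put $E(\mu)=(\mu/N)^{\lfloor\mu/N\rfloor}/\lfloor\mu/N\rfloor!$. Equation \eqref{lagrange} shows that for a basic function,
\begin{equation}\label{xcoeff}
[x^\mu]\phi_{j,d}=\begin{cases}\mu^dE(\mu)&\text{if }\mu\equiv j\pmod N,\\0&\text{otherwise.}\end{cases}
\end{equation}
Since $d\geq-1$, Propositions~\ref{th:completed} and \ref{th:structure} give the following analogue of the polynomiality in the ELSV formula.

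\begin{corollary}\label{cor:unpruned}
For $2g-2+n>0$ there is a quasi-polynomial $P_{g,n}$ modulo $N$, of degree $3g-3+2n$, such that for all admissible $\mu$,
\[
H^{[a,k]}_{g,n}(\mu)=m!\,N^m\,P_{g,n}(\mu)\prod_{i=1}^nE(\mu_i).
\]
\end{corollary}

\subsection{The cut-and-join recursion}

We return to general weights. A \emph{$k$-splitting} of $(g,n)$ consists of the following data.
\begin{itemize}
\item A permutation $\rho$ of $\mathbb{Z}/k$, and a map $\iota:\mathbb{Z}/k\to\{1,\ldots,n\}$ whose non-empty fibres are the cycles of $e\mapsto\rho(e)+1$.
\item A partition $\pi$ of the set of cycles of $\rho$.
\item For each block $B\in\pi$, a genus $g_B\geq0$ and a possibly empty set $I_B$. The sets $I_B$ are disjoint, and their union is the complement of the image of $\iota$.
\end{itemize}
We require $2g-2+n=k-1+\sum\chi_B$, where $\chi_B=2g_B-2+|B|+|I_B|$. The splitting is \emph{proper} if $\chi_B<2g-2+n$ for every $B$. To each cycle $\gamma$ of $\rho$ we attach a variable $w_\gamma$ and the operator
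\[
\Delta_\gamma G=\sum_{l\in\iota(\gamma)}\Res_{w_\gamma=x_l}\dd G(w_\gamma)\prod_{e\in\gamma}\frac{x_{\iota(e)}}{w_\gamma-x_{\iota(e)}}.
\]
Let $\ce=\sum t_k\,\partial/\partial t_k$, which multiplies the weight of a factorisation by $m$.

\begin{proposition}[Cut-and-join recursion]\label{th:cutjoin}
For $2g-2+n>0$,
\begin{equation}\label{cutjoin}
\sum_\mu\ce\hK_{g,n}(\mu)\prod_{i=1}^n\frac{z_i^{\mu_i}}{\mu_i}=\sum_k\frac{t_k}{k}\sum_{\substack{\text{proper}\\k\text{-splittings}}}\ \prod_{B\in\pi}\Big(\prod_{\gamma\in B}\Delta_\gamma\Big)F_{g_B,|B|+|I_B|}(w_B,x_{I_B}),
\end{equation}
where the arguments on the right are $x$-coordinates.
\end{proposition}

\begin{proof}
We first recall the unpruned equation; compare \cite{GJ,MMN,Sun}. Multiply a permutation $T'$ on the right by a cycle $(u_1\cdots u_k)$, noting that each $k$-cycle has $k$ such expressions. Suppose that the orbit of $u_e$ under $T'$ first returns to $\{u_1,\ldots,u_k\}$ at $u_{\rho(e)}$, after $i_e$ steps. Under the product it first returns at $u_{\rho(e)+1}$, after the same number of steps. Write $i(\gamma)=\sum_{e\in\gamma}i_e$. For given $\rho$ and $i$, the tuple $u$ is specified by choosing distinct cycles of $T'$ of lengths $i(\gamma)$, and a starting point on each. Hence
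\[
\frac{\partial Z}{\partial t_k}=\frac{\hbar^{k-1}}k\sum_{\rho}\sum_{i_1,\ldots,i_k\geq1}\ \prod_{\gamma'}p_{i(\gamma')}\prod_\gamma i(\gamma)\frac{\partial}{\partial p_{i(\gamma)}}\,Z,
\]
where $\gamma$ runs over the cycles of $\rho$, and $\gamma'$ over those of $e\mapsto\rho(e)+1$.

Divide by $Z$ and express the result through derivatives of $\log Z$, which introduces the partition $\pi$. Then apply $\prod_{i=1}^n\sum_\mu x_i^\mu\,\partial/\partial p_\mu$ at $p=0$, which introduces $\iota$ and the sets $I_B$. Expanding at $w_\gamma=\infty$ shows that
\[
\Delta_\gamma w_\gamma^b=b\sum_{i(\gamma)=b}\ \prod_{e\in\gamma}x_{\iota(e)}^{i_e}.
\]
So $\ce F_{g,n}$, calculated at fixed $x$, is the right side of \eqref{cutjoin} summed over all splittings.

Write $\chi=2g-2+n$. The numbers $\chi_B+1$ are non-negative, and their sum is $\chi+1-(k-|\pi|)$. A splitting that is not proper must therefore have $|\pi|=k$. Then $\rho$ is the identity, $\iota$ is constant, one block has type $(g,n)$, and the other $k-1$ have type $(0,1)$. Since $DF_{0,1}=y$, these splittings contribute $\sum_i\psi(y(z_i))D_iF_{g,n}$ in total. By the chain rule, as in \eqref{nabla}, this is the difference between $\ce F_{g,n}$ at fixed $x$ and at fixed $z$. The latter is the left side of \eqref{cutjoin}, by \eqref{zexp}.
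\end{proof}

Every factorisation with $2g-2+n>0$ has $m\geq1$, so $\ce\hK_{g,n}$ determines $\hK_{g,n}$. In the setting of Theorem~\ref{th:main}, $\ce$ is just multiplication by $(|\mu|+a\chi)/N$. Equation \eqref{cutjoin} still involves the transcendental functions $u_{ij}=x_j/(x_i-x_j)$. We now remove them, so that the recursion is a finite calculation with rational functions.

\begin{proposition}\label{th:rational}
Each term on the right of \eqref{cutjoin} is a polynomial in the $u_{ij}$ with coefficients in $\bc(z_1,\ldots,z_n)$. The equation remains true when $u_{ij}$ is replaced by $-1$ for $i<j$ and by $0$ for $i>j$.
\end{proposition}

\begin{proof}
We have $u_{ji}=-1-u_{ij}$ and $D_iu_{ij}=-u_{ij}(1+u_{ij})$. Substituting $w_\gamma=x_le^\eta$ in the residue shows that $\Delta_\gamma G$ is a combination of the $D^pG(x_l)$ with $p\geq1$, whose coefficients are polynomial in the $u_{lj}$.

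Apart from type $(0,2)$, the derivatives that occur are rational in $z$ and regular on the diagonals, by Theorem~\ref{th:general}(i) and $DF_{0,1}=y$. By \eqref{F02}, the function $D_1F_{0,2}+u_{12}$ is rational in $z_1$ and $z_2$. To restrict a derivative of $F_{0,2}$ to the diagonal, put $x_2=x_1e^\eta$ and $z_2=\sum_p\eta^pD^pz_1/p!$. The resulting Laurent series in $\eta$ has coefficients in $\bc(z_1)$, so the restriction is rational too. This proves the first claim.

The left side of \eqref{cutjoin} lies in $\bc(z_1,\ldots,z_n)$. Indeed, $F_{g,n}$ times a fixed power of $\prod Q(z_i)$ is a polynomial in $z$ of bounded degree, with coefficients polynomial in the weights. Exponentials of distinct polynomials without constant term are linearly independent over the rational functions, so $x_1,\ldots,x_n$ are algebraically independent over $\bc(z_1,\ldots,z_n)$. We may therefore treat them as indeterminates in \eqref{cutjoin}, set $x_i=\epsilon^{-i}$, and let $\epsilon\to0$.
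\end{proof}

This proves part (ii) of Theorems~\ref{th:main} and \ref{th:general}. Part (iii) of each is Proposition~\ref{th:pruning}.

\section{Minimal factorisations}\label{sec:zero}

\subsection{The Goulden--Jackson conjecture}

Let $g=0$, $y=z$, $r=k-1\geq2$ and $\psi=y^r/r$, so that $Q=1-z^r$. This differs from the normalisation of \eqref{GJ} only by a rescaling of $x$, $z$ and $F_{0,n}$. Define $R_n$ by
\[
[x_1^{\mu_1}\cdots x_n^{\mu_n}]F_{0,n}=R_n(\mu)\prod_{i=1}^nE(\mu_i),
\]
and define $R_n^\circ$ from $F^\circ_{0,n}|_{c=c^*}$ in the same way. By \eqref{xcoeff}, for $n\geq3$ these are Laurent polynomials on each residue class modulo $r$, and $R^\circ_n$ is a polynomial.

\begin{lemma}\label{lem:zero}
For $n\geq3$, the polynomial $R^\circ_n$ has top degree part $|\mu|^{n-3}$ on each admissible class. On a class with $\mu_{n+1}\equiv-1$, we have $R^\circ_{n+1}(\mu,0)=|\mu|R^\circ_n(\mu)$. For $0\leq j\leq r-2$, the coefficient of $x_1^{\mu_1}x_2^{\mu_2}$ in $\nabla_jF^\circ_{0,2}$ is $E(\mu_1)E(\mu_2)$ if $\mu_1+\mu_2\equiv j$, and zero otherwise.
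\end{lemma}

\begin{proof}
We have $\xi_\alpha=\sum_{j=1}^r\alpha^{-j}\phi_{j,0}$, so $[x^\mu]\xi_\alpha=\alpha^{-\mu}E(\mu)$. The first claim follows from \eqref{top}, since $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_0=(n-3)!/\prod d_i!$. For $d\geq0$, the residue of $\phi_{j,d}\,\dd z$ at infinity is $1$ if $(j,d)=(r-1,0)$ and is zero otherwise. So the second claim is the string equation (c). For the third, partial fractions turn \eqref{cylinder} into $\frac1r\sum_{\alpha^r=1}\alpha^j\xi_\alpha(z_1)\xi_\alpha(z_2)$.
\end{proof}

\begin{proposition}\label{th:four}
Put $\theta=(k-2)/(k-1)$. If $\mu_1\equiv\mu_2\equiv0$ and $\mu_3\equiv\mu_4\equiv-1$ modulo $k-1$, then
\[
R_4(\mu)=|\mu|\Big(1-\frac\theta{\mu_3}\Big)\Big(1-\frac\theta{\mu_4}\Big)+\theta.
\]
\end{proposition}

\begin{proof}
A diagram of genus zero is a tree whose leaves are round vertices. A tip with index $j$ contributes only to the class $\mu\equiv j+1$, where $1\leq j+1\leq r-1$. So the labels $1$ and $2$ cannot lie on tips, and a tip labelled $3$ or $4$ has index $r-2$. As in the proof of Proposition~\ref{th:infinity}, attaching such a tip $i$ in all possible ways to a diagram with label set $J$ multiplies its contribution by $-\theta|\mu_J|/\mu_i$.

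A diagram with no tips and at most three labels is a single vertex. Lemma~\ref{lem:zero} therefore gives
\[
R_2(\mu_1,\mu_2)=\frac1{\mu_1+\mu_2},\qquad R_3(\mu_1,\mu_2,\mu_i)=1-\frac\theta{\mu_i}\quad(i=3,4).
\]
With four labels, there are two kinds of diagram without tips. The single vertex contributes $R_4^\circ=|\mu|$, by the first two claims of Lemma~\ref{lem:zero}. Otherwise two round vertices, with two labels each, are joined through a square. The pairing $\{1,2\},\{3,4\}$ forces the indices $0$ and $r-2$, and contributes $v_0(0,r-2)=-\theta$. The other pairings would need an index congruent to $-1$, so they contribute nothing.

Now add the diagrams in which $4$ is a tip and those in which $3$ is a tip, and subtract those in which both are:
\[
R_4=|\mu|-\theta-\theta\,\frac{|\mu|-\mu_4}{\mu_4}\Big(1-\frac\theta{\mu_3}\Big)-\theta\,\frac{|\mu|-\mu_3}{\mu_3}\Big(1-\frac\theta{\mu_4}\Big)-\theta^2\,\frac{\mu_1+\mu_2}{\mu_3\mu_4}.
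\]
This simplifies to the stated formula.
\end{proof}

\begin{example}
For $k=3$ and $\mu=(2,2,1,1)$ we get $R_4=2$, and so $H^{[1,3]}_{0,4}(\mu)=4!\cdot2^4\cdot4\cdot2=3072$. As a check, character tables show that $(12)(34)$ is a product of four $3$-cycles in $384$, $2688$ and $8064$ ways in $S_4$, $S_5$ and $S_6$ respectively. The number of transitive factorisations in $S_6$ is indeed $8064-2\cdot2688+384=3072$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:GJ}]
By \eqref{lagrange}, for every $j\geq1$ the coefficient $[x^\mu]\,z^j/Q$ is $E(\mu)$ times a polynomial in $1/\mu$ on each residue class. If \eqref{GJ} held for $n=4$, then $R_4$ would be $|\mu|$ times a Laurent polynomial on each class. But the Laurent polynomial of Proposition~\ref{th:four} takes the value $\theta\neq0$ on the hyperplane $|\mu|=0$.

We next show that \eqref{GJ} for $n+1$ variables implies \eqref{GJ} for $n\geq3$ variables, with no symmetry assumed of $S$. Suppose that $F_{0,n+1}=(D_0+\cd)^{n-2}G$, where $G$ is a polynomial times $\prod_{i=0}^nz_i/Q(z_i)$. Let $z_0^eG'$ be the leading term of $G$ at $z_0=\infty$. Then $G'$ is a non-zero polynomial times $\prod_{i=1}^nz_i/Q(z_i)$. The operator $D_0$ lowers the order of growth in $z_0$, and $\cd$ is injective on series without constant term. So the leading term of $F_{0,n+1}$ is $z_0^e\cd^{\,n-2}G'$. By Proposition~\ref{th:infinity} it is also $-\frac1rz_0^{r-1}\cd F_{0,n}$, and hence $F_{0,n}=\cd^{\,n-3}(-rG')$. Thus \eqref{GJ} fails for all $n\geq4$.

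For the corrected statement, let $W=\frac zQ\bc[z]$. Then $z\bc[z]\subset W$ and $W=D(z\bc[z])\subset DW$. It follows that $\phi_{j,d}\in D^eW$ for every $e\geq\max(d,0)$. The claim now follows from Theorem~\ref{th:general}(i).
\end{proof}

\subsection{Factorisations into 3-cycles}

For $k=3$ and odd parts, the sum over trees can be carried out. This gives a counterpart of Hurwitz's genus zero formula for the alternating groups.

\begin{proposition}\label{th:three}
If $\mu_1,\ldots,\mu_n$ are odd and $m=(|\mu|+n-2)/2$, then
\[
H^{[1,3]}_{0,n}(\mu)=m!\,2^m\prod_{i=1}^n\mu_iE(\mu_i)\cdot\sum_\pi\Big(-\frac12\Big)^{|\pi|-1}|\mu|^{|\pi|-2}\prod_{B\in\pi}|\mu_B|^{|B|-2},
\]
where $\pi$ runs over the set partitions of $\{1,\ldots,n\}$.
\end{proposition}

\begin{proof}
On odd parts we have $R^\circ_n=|\mu|^{n-3}$. For $n\leq3$ this follows from $DF^\circ_{0,1}=z$ and Lemma~\ref{lem:zero}. For $n\geq4$, the difference of the two sides is a symmetric polynomial of degree less than $n$. It vanishes at $\mu_n=0$ by induction and Lemma~\ref{lem:zero}, so it is zero.

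Since $f_3=C_2-\frac12C_0^2+\frac5{12}C_0$, every square in a diagram of genus zero is bivalent with weight $-\frac12$, and every index is $0$. A diagram is thus a tree on the blocks of a set partition $\pi$, and a block $B$ of valence $e_B$ contributes $|\mu_B|^{|B|-3+e_B}$. By Cayley's formula, the sum of $\prod|\mu_B|^{e_B}$ over these trees is $|\mu|^{|\pi|-2}\prod|\mu_B|$.
\end{proof}

We close with the first pruned quasi-polynomials for $a=1$ and $k=3$, valid when all $\mu_i\geq2$. The genus zero rows follow from \eqref{top} and Propositions~\ref{th:structure}, \ref{th:four} and \ref{th:three}. The last row comes from $F_{1,1}=\frac1{12}\phi_{1,1}-\frac7{24}\phi_{1,0}+\frac5{24}z$, whose three coefficients are fixed by \eqref{top}, the value $\hH_{1,1}(1)=0$ and \eqref{diagrams}.

\begin{center}
\begin{tabular}{cccl}\toprule
$g$&$n$&number of odd $\mu_i$&$\hK_{g,n}(\mu)/(\mu_1\cdots\mu_n)$\\\midrule
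0&3&1, 3&$1$\\
0&4&2&$\frac14\sum(\mu_i^2+2\mu_i)$\\
0&4&4&$\frac14\sum(\mu_i^2+2\mu_i)-\frac12$\\
1&1&1&$\frac1{48}(\mu_1^2+2\mu_1-13)$\\\bottomrule
\end{tabular}
\end{center}

\end{document}
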